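\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Anisotropic jumps of conductivity]{Lipschitz regularity for heat conduction with anisotropic jumps of conductivity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

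\begin{abstract}
We study $\p_tu=\ddiv(A(x,t,u)\nabla u)$ in two space dimensions, where the matrix $A$ is Dini continuous in $(x,t)$ and only measurable in $u$. For a single jump from $A_-$ to $A_+$ we prove that solutions are Lipschitz in space, whatever the contrast, if $\det(A_+-A_-)\leq0$. This condition on the jump is optimal. Arbitrarily many jumps are allowed under a trace condition, and for stationary solutions no condition is needed. We also prove that the free boundary is $C^1$ away from a closed set that carries no flux, and we obtain $C^{2,1}$ regularity for the parabolic Bellman equation with two operators that are not strictly ordered.

In place of the Alt--Caffarelli--Friedman formula, the proof uses the quasiregularity of a flux vector and a Gaussian monotonicity formula for $|\p_tu|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:intro}

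\subsection{The model equation}
Write $X=(x,t)$ and $Z=(z,\tau)$ for points of $\R^2\times\R$. Set $d(X,Z)=\max\{|x-z|,|t-\tau|^{1/2}\}$, $Q_r(Z)=B_r(z)\times(\tau-r^2,\tau]$ and $Q_r=Q_r(0)$. This paper concerns weak solutions of
\begin{equation}\tag{$P$}\label{eq:main}
\p_tu=\ddiv(A(X,u)\nabla u)\quad\text{in }Q_1,
\end{equation}
where $A$ is a Borel map from $Q_1\times\R$ to the symmetric $2\times2$ matrices, subject to the following structure conditions:
\begin{itemize}
\item there is $0<\lambda<1$ such that
\begin{equation}\label{eq:ellip}
\lambda I\leq A(X,s)\leq\lambda^{-1}I;
\end{equation}
\item there is a modulus of continuity $\omega$, with $\int_0^1\frac{\omega(r)}rdr<\infty$, such that
\begin{equation}\label{eq:cont}
|A(X,s)-A(Z,s)|\leq\omega(d(X,Z));
\end{equation}
\item there is $0<\delta<1$, and for each $X$ a symmetric positive definite matrix $G(X)$, such that
\begin{equation}\label{eq:trace}
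A(X,s)\leq G(X),\quad\tr\big(G(X)^{-1}A(X,s)\big)\geq1+\delta,\quad\forall s\in\R.
\end{equation}
\end{itemize}
No regularity is assumed of $A$ in $s$, nor of $G$ in $X$. A weak solution is a function in $C([-1,0];L^2(B_1))\cap L^2(-1,0;W^{1,2}(B_1))$ that satisfies \eqref{eq:main} in the sense of distributions.

The basic example is a single jump across the level $\{u=0\}$,
\begin{equation}\label{eq:jump}
A(X,s)=A_+(X)\chi_{\{s>0\}}+A_-(X)\chi_{\{s\leq0\}}.
\end{equation}
Condition \eqref{eq:trace} does not require the jump to be small. It holds for \eqref{eq:jump} whenever $\det(A_+-A_-)\leq0$. It also holds whenever $\tr A(X,s)$ is independent of $s$, with $G=(\tr A-\lambda)I$ and $\delta=\lambda^2/2$.

Our main result, Theorem \ref{theorem:main}, is that weak solutions are Lipschitz with respect to $d$, and that at every point they agree to first order with a one-dimensional solution. Theorem \ref{theorem:sharp} shows that $\det(A_+-A_-)\leq0$ is exactly the condition on the jump that guarantees Lipschitz regularity for all conductivities with that jump.

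\subsection{Applications}
A crystal that changes structure at a critical temperature generally changes its whole conductivity tensor, and the two tensors need not be proportional. If the principal axes rotate with the temperature, in any measurable way, then the trace is constant. If conduction changes along one axis only, or improves along one axis and deteriorates along the other, then $\det(A_+-A_-)\leq0$. Our results cover these situations for thin plates.

The equation also arises in stochastic control. Let $A_\pm$ be constant and $L_\pm v=\tr(A_\pm D^2v)$. If
\begin{equation}\tag{$B$}\label{eq:bellman}
\p_tv=\max\{L_+v,L_-v\},
\end{equation}
then $u=(L_+-L_-)v$ solves \eqref{eq:main} with \eqref{eq:jump}. When the controlled quantity is the correlation of two Brownian motions, or the volatility of one of two independent ones, we again have $\det(A_+-A_-)\leq0$.

\subsection{Methodology and Approach}
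The gradient of $u$ jumps wherever $A$ does. The quantity that should be continuous is the \emph{flux vector}
\begin{equation}\label{eq:flux}
V=\big(A(X,u)\nu\cdot\nu\big)\nabla u,\qquad\nu=\frac{\nabla u}{|\nabla u|},
\end{equation}
with $V=0$ where $\nabla u=0$. It is normal to the level curves, and its length is the flux across them.

Our first observation concerns stationary solutions with $A=A(u)$. The derivative $A'(u)$ drops out of $DV$, and $V$ turns out to be a quasiregular map. This yields H\"older estimates for $V$ that do not depend on the regularity of $A$.

To pass to the evolution, we regard $\p_tu$ as a source term on each time slice. It solves a linear equation in double divergence form whose coefficients have no useful continuity, so we do not try to bound it pointwise. Instead, \eqref{eq:trace} makes a certain Gaussian integral of $|\p_tu|$ monotone, and this gives $\int_{B_r}|\p_tu|\,dx\leq Cr^{1+\delta}$. Any exponent larger than $1$ is enough for the source to be negligible under linear scaling.

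Finally, \eqref{eq:trace} makes the equation with frozen coefficients monotone in $H^{-1}$. Hence two solutions can be compared in $L^2$ with no knowledge of their free boundaries. All the estimates are linear in the distance to one-dimensional solutions, so a Campanato iteration handles Dini coefficients.

\subsection{Relation to existing literature}
Kim, Lee and Shahgholian \cite{KLS} proved Lipschitz regularity for the stationary problem in all dimensions when $A_+$ and $A_-$ are proportional and Dini continuous; see also \cite{KLS2,K}. They asked for optimal conditions in the matrix case. Partial regularity of the stationary free boundary for general constant matrices is due to Andersson and Mikayelyan \cite{AM}. Caffarelli, De Silva and Savin \cite{CDS} used a topological argument to prove Lipschitz regularity for stationary two-phase problems in the plane, and deduced $C^{2,1}$ regularity for the elliptic version of \eqref{eq:bellman}. Fern\'andez-Real \cite{FR} recently showed that both statements fail in $\R^4$.

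For the parabolic problem, the results on Lipschitz regularity that we know of are negative or assume flatness. Caffarelli and Stefanelli \cite{CS} found solutions of \eqref{eq:bellman}, with proportional operators, that are not $C^{2,1}$. Kriventsov and Soria-Carro \cite{KS} proved for scalar jumps that flat free boundaries are smooth, and they too gave a non-Lipschitz solution. To our knowledge Theorem \ref{theorem:main} is the first Lipschitz estimate for the parabolic problem with anisotropic jumps. Its stationary case, Corollary \ref{corollary:stationary}, also appears to be new, because the dependence on $u$ is arbitrary.

Several ingredients have classical antecedents. Quasiregular gradient maps go back to Morrey \cite{M}. Treating time slices by planar elliptic theory is the idea of Andrews \cite{An} for fully nonlinear equations, where the time derivative is H\"older continuous. Lemma \ref{lemma:coercive} is an inequality of Cordes type, in the spirit of Brezis and Evans \cite{BE}. The Gaussian in the appendix is a standard barrier for extremal parabolic operators.

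Two questions are not answered here. The stationary problem in $\R^3$, left open in \cite{FR}, remains open, since we have no substitute for Lemma \ref{lemma:quasiregular} there. For a definite jump we prove Lipschitz regularity up to an explicit contrast, but we do not find the exact threshold.

\subsection{Organization of the paper}
Section \ref{section:plane} introduces plane solutions and proves the comparison estimates. Section \ref{section:regularity} contains the Lipschitz regularity (Theorem \ref{theorem:main}). Section \ref{section:fb} treats the free boundary (Theorems \ref{theorem:C1} and \ref{theorem:null}). In Section \ref{section:jump} we specialize to a single jump and prove the optimality statement (Theorem \ref{theorem:sharp}) and the result for \eqref{eq:bellman} (Theorem \ref{theorem:bellman}). Appendix \ref{section:apndx} contains the monotonicity formula.

A constant or a modulus of continuity is called universal if it depends only on $\lambda$, $\delta$ and $\omega$. We write $a:b=\tr(ab)$, sum over repeated indices, and put
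\[
\norm g_r=\Big(\frac1{|Q_r|}\int_{Q_r}|g|^2\Big)^{1/2}.
\]
We use this notation also for functions of $x$ alone. Note that $\norm g_{\rho r}\leq\rho^{-2}\norm g_r$ for $\rho\leq1$.

A weak solution of \eqref{eq:main} solves a linear equation with measurable coefficients. By the De Giorgi--Nash--Moser theory \cite{LSU} it is continuous, $\sup_{Q_{3/4}}|u|\leq C\norm u_1$, and
\begin{equation}\label{eq:energy}
R\norm{\nabla u}_{R/2}\leq C\norm{u-c}_R\quad\text{for all }c\in\R,\ 0<R\leq1.
\end{equation}
If $A$ is smooth, then so is $u$, by Schauder theory. We also recall that $\nabla u=0$ a.e.\ on $u^{-1}(N)$ for every null set $N\subset\R$.

\section{Plane Solutions and Comparison Estimates}\label{section:plane}

In this section $A=A(s)$ does not depend on $X$, and it satisfies \eqref{eq:ellip}. We set $\mathbf B(s)=\int_0^sA$ and, for a unit vector $\nu$, $b_\nu(s)=\mathbf B(s)\nu\cdot\nu$. Thus $\ddiv(A(u)\nabla u)=\p_{ij}\mathbf B_{ij}(u)$ and $\lambda\leq b_\nu'\leq\lambda^{-1}$.

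\begin{definition}\label{definition:plane}
Let $c\in\R$ and $V=|V|\nu\in\R^2$, where the unit vector $\nu$ is arbitrary if $V=0$. The \emph{plane solution} $P=P_{c,V}$ is defined by
\begin{equation}\label{eq:plane}
\int_c^{P(x)}A(s)\nu\cdot\nu\,ds=V\cdot x.
\end{equation}
The \emph{excess} of a function $u$ in $Q_r$ is $E(u,r)=\inf_{c,V}\norm{u-P_{c,V}}_r$.
\end{definition}

For a single jump these are the two plane solutions of \cite{AM,KLS}. Since $P$ depends only on $x\cdot\nu$, we have $\p_{ij}\mathbf B_{ij}(P)=\p_\nu^2b_\nu(P)=0$. A translate of $P_{c,V}$ is a plane solution with the same $V$. The difference $P(x)-P(y)$ has the sign of $V\cdot(x-y)$, and
\begin{equation}\label{eq:slope}
\lambda|V\cdot(x-y)|\leq|P(x)-P(y)|\leq\lambda^{-1}|V\cdot(x-y)|.
\end{equation}
If $\tilde P$ is the plane solution with the same $c$ and $V$ for another conductivity $\tilde A$, then \eqref{eq:plane} gives
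\begin{equation}\label{eq:change}
\lambda|P(x)-\tilde P(x)|\leq\Big|\int_c^{\tilde P(x)}(A-\tilde A)\nu\cdot\nu\,ds\Big|.
\end{equation}

Plane solutions do not form a linear space, but their differences behave like affine functions.

\begin{lemma}\label{lemma:plane}
Let $P=P_{c,V}$ and $P'=P_{c',V'}$. For every $r>0$,
\[
\sup_{B_r}|P-P'|\leq C\big(|c-c'|+r|V-V'|\big)\leq C'\norm{P-P'}_r,
\]
where $C$ and $C'$ depend only on $\lambda$. In particular, the infimum defining $E(u,r)$ is attained.
\end{lemma}

\begin{proof}
By scaling let $r=1$. From \eqref{eq:plane},
\begin{equation}\label{eq:affine}
b_\nu(P)-b_\nu(P')=b_\nu(c)-b_\nu(c')+(V-V')\cdot x+\int_{c'}^{P'}(A\nu'\cdot\nu'-A\nu\cdot\nu)\,ds.
\end{equation}
By \eqref{eq:slope}, the last term is at most $C|V'||\nu-\nu'|$ in absolute value on $B_1$. The first inequality now follows from
\begin{equation}\label{eq:angle}
|V'||\nu-\nu'|\leq\big||V'|-|V|\big|+|V-V'|\leq2|V-V'|.
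\end{equation}

For the second, let $\eta=\norm{P-P'}_1$ and let $e\perp\nu$ be a unit vector. Translation by $e/2$ leaves $P$ unchanged and changes $P'$ by at least $\lambda|V'\cdot e|/2$ at every point. Integrating over $B_{1/2}$ gives $|V'\cdot e|\leq C\eta$.

If $\nu\cdot\nu'>0$, then $|\nu-\nu'|\leq\sqrt2|\nu'\cdot e|$. If $\nu\cdot\nu'\leq0$, then translation by $\nu/2$ increases $P-P'$ by at least $\lambda|V'\cdot\nu|/2$, so that $|V'|\leq C\eta$. In both cases $|V'||\nu-\nu'|\leq C\eta$. Hence the affine function on the right of \eqref{eq:affine} has $L^2(B_1)$ norm at most $C\eta$, and its coefficients obey the same bound.
\end{proof}

After a linear change of variables, \eqref{eq:trace} at a fixed point says that $A$ takes values in the compact convex set
\[
\cM=\{a=a^T:\ a\leq I,\ \tr a\geq1+\delta\}.
\]
Every $a\in\cM$ satisfies $a\geq\delta I$. Constants in statements about $\cM$ depend only on $\delta$.

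\begin{lemma}\label{lemma:coercive}
If $a:B_R\to\cM$ is measurable and $\psi\in W^{2,2}\cap W^{1,2}_0(B_R)$, then
\[
\int_{B_R}\Delta\psi\;a:D^2\psi\geq\delta\int_{B_R}(\Delta\psi)^2.
\]
\end{lemma}

\begin{proof}
The matrix $I-a$ is nonnegative and has trace at most $1-\delta$. Its Frobenius norm is therefore at most $1-\delta$, and $|\Delta\psi-a:D^2\psi|\leq(1-\delta)|D^2\psi|$. Now apply the Cauchy--Schwarz inequality and the Miranda--Talenti inequality $\int|D^2\psi|^2\leq\int(\Delta\psi)^2$, which holds for such $\psi$ on convex domains \cite[Section 3.1]{Gr}.
\end{proof}

\begin{proposition}\label{proposition:comparison}
Let $A:\R\to\cM$ be smooth.
\begin{enumerate}[(i)]
\item Let $u\in W^{1,2}(B_R)$ solve $\ddiv(A(u)\nabla u)=f\in L^2(B_R)$. Then there is a weak solution $w$ of $\ddiv(A(w)\nabla w)=0$ in $B_R$ with
\[
\norm{u-w}_R\leq CR^2\norm f_R.
\]
\item Let $u$ be a weak solution of $\p_tu=\ddiv(A(u)\nabla u+F)$ in $Q_R$, with $F\in L^2(Q_R)$. Then there is a weak solution $w$ of $\p_tw=\ddiv(A(w)\nabla w)$ in $Q_R$ with
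\[
\norm{u-w}_R\leq CR\norm F_R.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ have the same boundary values as $u$, and in (ii) also the same initial values. It exists by Schauder's fixed point theorem, applied in $L^2$ to the map that sends $\tilde w$ to the solution of the linear problem with coefficients $A(\tilde w)$.

Set $W=u-w$. Then $\mathbf B(u)-\mathbf B(w)=aW$, where $a=\int_0^1A(w+\theta W)\,d\theta\in\cM$. The entries of $aW$ belong to $W^{1,2}_0(B_R)$, for almost every time in case (ii). Let $\psi$ solve $\Delta\psi=W$ in $B_R$ with zero boundary values. We test the difference of the two equations with $\psi$ and integrate by parts once more.

In case (i) this gives
\[
\int\Delta\psi\;a:D^2\psi=\int f\psi\leq CR^2\norm f_{L^2}\norm W_{L^2}.
\]
In case (ii) it gives, for almost every time,
\[
\frac12\frac d{dt}\int|\nabla\psi|^2+\int\Delta\psi\;a:D^2\psi=\int F\cdot\nabla\psi\leq CR\norm F_{L^2(B_R)}\norm W_{L^2(B_R)},
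\]
and $\psi$ vanishes initially. Both claims follow from Lemma \ref{lemma:coercive}.
\end{proof}

\section{Regularity of Solutions}\label{section:regularity}

We first prove decay of the excess when $A=A(s)$ is smooth, with constants that do not depend on this smoothness. The starting point is the following computation.

\begin{lemma}\label{lemma:quasiregular}
Let $A:\R\to\cM$ be smooth and let $w$ solve $\ddiv(A(w)\nabla w)=0$ in $B_1$. Then its flux vector $V$, given by \eqref{eq:flux}, is locally Lipschitz, and
\[
|DV|^2\leq-C\det DV\quad\text{a.e.\ in }B_1.
\]
\end{lemma}

\begin{proof}
The function $w$ is smooth, and $(s,\xi)\mapsto(A(s)\xi\cdot\xi)\xi/|\xi|^2$ is locally Lipschitz. So $V$ is locally Lipschitz, and $DV=0$ a.e.\ on $\{V=0\}$.

Fix a point where $\nabla w\neq0$, and choose orthonormal coordinates in which $\nu=e_1$ at that point. There $w_2=0$ and $\p_k\nu=(w_{2k}/w_1)e_2$, so that
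\[
\p_kV=\big(A_{11}'w_1w_k+2A_{12}w_{2k}\big)e_1+A_{11}\nabla w_k.
\]
At the same point the equation reads
\[
A_{11}'w_1^2+A_{11}w_{11}+2A_{12}w_{12}+A_{22}w_{22}=0.
\]
It removes both $A'$ and $w_{11}$ from $DV$, and leaves
\[
DV=\begin{pmatrix}-A_{22}w_{22}&A_{11}w_{12}+2A_{12}w_{22}\\ A_{11}w_{12}&A_{11}w_{22}\end{pmatrix}.
\]
With $\xi=(w_{12},w_{22})$ we obtain $|DV|\leq C|\xi|$ and
\[
-\det DV=A_{11}\,(A\xi\cdot\xi)\geq\delta^2|\xi|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:stationary}
There is $\gamma=\gamma(\delta)\in(0,1)$ such that, in the setting of Lemma \ref{lemma:quasiregular},
\[
E(w,r)\leq Cr^{1+\gamma}E(w,1)\quad\text{for }0<r\leq1.
\]
\end{lemma}

\begin{proof}
Let $P$ attain $E_0=E(w,1)$, and let $e$ be a unit vector with $\p_eP=0$. The function $h=\p_ew=\p_e(w-P)$ solves $\p_{ij}(A_{ij}(w)h)=0$, and its $H^{-2}(B_1)$ norm is at most $CE_0$. Since $|V\cdot e|\leq|h|$, Lemma \ref{lemma:L2} gives
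\[
\norm{V\cdot e}_{L^2(B_{1/2})}\leq CE_0.
\]

For any constant $k$ we have $\det DV\,dx=\pm\,d(V\cdot e-k)\wedge d(V\cdot e^\perp)$. Multiply the inequality of Lemma \ref{lemma:quasiregular} by $\zeta^2$, where $\zeta\in C_c^\infty(B_1)$, and integrate by parts. This gives
\[
\int\zeta^2|DV|^2\leq C\int|\nabla\zeta|^2|V\cdot e-k|^2.
\]
With $k=0$ we get $\int_{B_{1/4}}|DV|^2\leq CE_0^2$. Taking for $k$ the mean over an annulus and using the Poincar\'e inequality, we get
\[
\int_{B_r(x)}|DV|^2\leq C\int_{B_{2r}(x)\setminus B_r(x)}|DV|^2\quad\text{whenever }B_{2r}(x)\subset B_{1/4}.
\]
Filling the hole and iterating yields $\int_{B_r(x)}|DV|^2\leq Cr^{2\gamma}E_0^2$ for $x\in B_{1/8}$ and $r\leq1/8$. By Morrey's Dirichlet growth theorem,
\[
|V(x)-V(0)|\leq CE_0|x|^\gamma\quad\text{in }B_{1/16}.
\]

Write $V(0)=|V(0)|\nu_0$ and $P_0=P_{w(0),V(0)}$. The function $g=b_{\nu_0}(w)-b_{\nu_0}(P_0)$ vanishes at the origin, and
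\[
\nabla g=V-V(0)+\big(A(w)\nu_0\cdot\nu_0-A(w)\nu\cdot\nu\big)\nabla w.
\]
Since $|\nabla w|\leq|V|/\delta$, \eqref{eq:angle} gives $|\nabla g|\leq C|V-V(0)|$. Hence $|w-P_0|\leq CE_0|x|^{1+\gamma}$ in $B_{1/16}$. For $r\geq1/16$ the claim is trivial.
\end{proof}

Next we show that the time derivative does not destroy this decay.

\begin{lemma}\label{lemma:parabolic}
Let $A:\R\to\cM$ be smooth and let $u$ solve $\p_tu=\ddiv(A(u)\nabla u)$ in $Q_1$. With $\kappa=\frac12\min\{\gamma,\delta\}$,
\[
E(u,r)\leq Cr^{1+\kappa}E(u,1)\quad\text{for }0<r\leq1.
\]
\end{lemma}

\begin{proof}
Let $P$ attain $E_0=E(u,1)$. The function $h=\p_tu$ solves $\p_th=\p_{ij}(A_{ij}(u)h)$. Moreover $h=\p_{ij}(\mathbf B_{ij}(u)-\mathbf B_{ij}(P))$, so its norm in $L^2(-1,0;H^{-2}(B_1))$ is at most $CE_0$. By Proposition \ref{proposition:monot},
\[
\norm h_R\leq CR^{\delta-1}E_0\quad\text{for }R\leq1/2.
\]

Fix such an $R$, and choose $t_*\in(-R^2,0]$ with $\norm{h(\cdot,t_*)}_R\leq\norm h_R$. Apply Proposition \ref{proposition:comparison}(i) to $u(\cdot,t_*)$, and note that $\norm{u-u(\cdot,t_*)}_R\leq R^2\norm h_R$. We obtain a stationary solution $w$ in $B_R$ with
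\[
\norm{u-w}_R\leq CR^{1+\delta}E_0.
\]
Lemma \ref{lemma:stationary}, rescaled to $B_R$, now gives for $0<\rho<1$
\[
E(u,\rho R)\leq E(w,\rho R)+\rho^{-2}\norm{u-w}_R\leq C\rho^{1+\gamma}E(u,R)+C\rho^{-2}R^{1+\delta}E_0.
\]
Fix $\rho$ with $C\rho^{1+\gamma}\leq\frac12\rho^{1+\kappa}$, and put $R_k=\rho^k/2$. The numbers $y_k=R_k^{-1-\kappa}E(u,R_k)$ satisfy $y_{k+1}\leq\frac12y_k+CE_0$. They are therefore bounded by $CE_0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem:main}
Let $A$ satisfy \eqref{eq:ellip}--\eqref{eq:trace}, let $u$ be a weak solution of \eqref{eq:main}, and put $M=\norm u_{L^2(Q_1)}$. Then
\begin{equation}\label{eq:lip}
|u(X)-u(Z)|\leq CM\,d(X,Z)\quad\text{for all }X,Z\in Q_{1/2}.
\end{equation}
Moreover, the flux vector \eqref{eq:flux} has a continuous representative $V$ with the following properties. Let $P_Z(x)=P_{u(Z),V(Z)}(x-z)$ be the plane solution for the conductivity $A(Z,\cdot)$. Then for $X,Z\in Q_{1/2}$ and $r=d(X,Z)$,
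\begin{equation}\label{eq:expansion}
\begin{gathered}
|V(Z)|\leq CM,\qquad|V(X)-V(Z)|\leq M\omega_*(r),\\
|u(X)-P_Z(x)|\leq Mr\,\omega_*(r).
\end{gathered}
\end{equation}
The constant $C$ and the modulus of continuity $\omega_*$ are universal. If $\omega$ is a H\"older modulus, then $\omega_*(r)=Cr^\beta$ for some universal $0<\beta<1$.
\end{theorem}

\begin{proof}
The hypotheses are unchanged if $u$ is replaced by $u/M$ and $A(X,s)$ by $A(X,Ms)$. So we assume $M=1$.

\emph{Step 1: normalization.} Fix $Z\in Q_{1/2}$ and write $G=G(Z)$. By \eqref{eq:trace} we have $\delta G\leq A(Z,s)\leq G$, so $\lambda I\leq G\leq(\delta\lambda)^{-1}I$. With $\ell=\frac12\sqrt{\delta\lambda}$, the function $u(z+\ell G^{1/2}x,\tau+\ell^2t)$ solves an equation of the form \eqref{eq:main} in $Q_1$. Its conductivity is $G^{-1/2}AG^{-1/2}$, which has universal ellipticity constants and modulus $C\omega$. This change of variables maps plane solutions bijectively to plane solutions. It replaces $V$ by $\ell G^{1/2}V/|G^{1/2}\nu|^2$, whose length is comparable to $|V|$.

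In Steps 2 and 3 we may therefore assume that $Z=0$, that $\norm u_1\leq C$, and that $\bar A=A(0,\cdot)$ takes values in $\cM$. Plane solutions and the excess $E$ refer to $\bar A$.

\emph{Step 2: one step of the iteration.} Let $A_\e$ be a mollification of $\bar A$ at scale $\e$, and let $E_\e$ be the corresponding excess. Then $A_\e$ takes values in $\cM$. The integral of $A_\e-\bar A$ over any interval is $O(\e)$, so $|E_\e-E|\leq C\e$ by \eqref{eq:change}.

We have $\p_tu=\ddiv(A_\e(u)\nabla u+F_\e)$ with $F_\e=(A(X,u)-A_\e(u))\nabla u$. Now $A_\e\to\bar A$ outside a null set, and $\nabla u=0$ a.e.\ on the preimage of that set. By dominated convergence, for $0<R\leq1$,
\[
\limsup_{\e\to0}\norm{F_\e}_{R/2}\leq C\omega(R)\norm{\nabla u}_{R/2}.
\]
Let $w$ be given by Proposition \ref{proposition:comparison}(ii) in $Q_{R/2}$. Applying Lemma \ref{lemma:parabolic} to $w$, we find for $0<\rho\leq1/2$
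\[
E_\e(u,\rho R)\leq C\rho^{1+\kappa}E_\e(u,R)+C\rho^{-2}R\norm{F_\e}_{R/2}.
\]
Let $\e\to0$, and fix a universal $\rho$ with $C\rho^\kappa\leq1/2$. Then
\begin{equation}\label{eq:step}
\frac{E(u,\rho R)}{\rho R}\leq\frac12\,\frac{E(u,R)}R+C\omega(R)\norm{\nabla u}_{R/2}.
\end{equation}

\emph{Step 3: summation.} Let $P_{c_k,V_k}$ attain $E(u,\rho^k)$, and put $\eta_k=\rho^{-k}E(u,\rho^k)$. By \eqref{eq:energy} with $c=c_k$ and \eqref{eq:slope}, we have $\norm{\nabla u}_{\rho^k/2}\leq C(\eta_k+|V_k|)$. So \eqref{eq:step} becomes
\begin{equation}\label{eq:rec1}
\eta_{k+1}\leq\tfrac12\eta_k+C\omega(\rho^k)(\eta_k+|V_k|).
\end{equation}
Since trivially $\eta_{k+1}\leq\rho^{-3}\eta_k$, Lemma \ref{lemma:plane} gives a universal $C_1\geq1$ with
\begin{equation}\label{eq:rec2}
\rho^{-k}|c_{k+1}-c_k|+|V_{k+1}-V_k|\leq C_1\eta_k.
\end{equation}
Hence $S_k=|V_k|+2C_1\eta_k$ satisfies $S_{k+1}\leq(1+C\omega(\rho^k))S_k$. Comparing $P_{c_0,V_0}$ with the zero function in Lemma \ref{lemma:plane} shows that $S_0\leq C$. The Dini condition gives $\sum_k\omega(\rho^k)<\infty$, so $S_k\leq C$ for all $k$.

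Now \eqref{eq:rec1} reads $\eta_{k+1}\leq\frac12\eta_k+C\omega(\rho^k)$. Thus the tails $T_k=\sum_{j\geq k}\eta_j$ tend to zero at a universal rate, which is geometric if $\omega$ is H\"older. By \eqref{eq:rec2}, $(c_k,V_k)$ converges to some $(c,V)$, and Lemma \ref{lemma:plane} gives
\[
|V|\leq C,\qquad\norm{u-P_{c,V}}_{\rho^k}\leq C\rho^kT_k.
\]
As $u$ is continuous, $c=u(0)$.

Return to the original variables. For every $Z\in Q_{1/2}$ we have found a vector $V(Z)$, with $|V(Z)|\leq C$, such that
\begin{equation}\label{eq:mean}
\Big(\frac1{|Q_r|}\int_{Q_r(Z)}|u-P_Z|^2\Big)^{1/2}\leq r\,\omega_1(r)\quad\text{for }r\leq1/2.
\end{equation}
Here $\omega_1$ is a universal modulus, which is H\"older if $\omega$ is.

\emph{Step 4: pointwise estimates.} Let $X,Z\in Q_{1/2}$ with $r=d(X,Z)\leq1/4$. The cylinder $Q_r(x,\min\{t,\tau\})$ lies in both $Q_{2r}(X)$ and $Q_{2r}(Z)$. By \eqref{eq:mean}, the root mean square of $P_X-P_Z$ over $B_r(x)$ is at most $Cr\omega_1(2r)$.

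Centered at $x$, the function $P_Z$ is the plane solution for $A(Z,\cdot)$ with data $(P_Z(x),V(Z))$. Replacing $A(Z,\cdot)$ by $A(X,\cdot)$ changes it by at most $Cr\omega(r)$ on $B_r(x)$, by \eqref{eq:change}. Lemma \ref{lemma:plane} for $A(X,\cdot)$ therefore gives
\[
|u(X)-P_Z(x)|+r|V(X)-V(Z)|\leq Cr\big(\omega_1(2r)+\omega(r)\big).
\]
This proves \eqref{eq:expansion}, the case $r>1/4$ being trivial. Together with \eqref{eq:slope} it implies \eqref{eq:lip}.

\emph{Step 5: identification of $V$.} Outside a null set $N$, every $s\in\R$ is a Lebesgue point of $A(X,\cdot)$ for a countable dense set of points $X$, and hence for all $X$ by \eqref{eq:cont}. For a.e.\ $Z$, the function $u(\cdot,\tau)$ is differentiable at $z$, and either $\nabla u(Z)=0$ or $u(Z)\notin N$. By \eqref{eq:expansion}, $P_Z$ is then differentiable at $z$ with gradient $\nabla u(Z)$. If this gradient vanishes, then $V(Z)=0$ by \eqref{eq:slope}. Otherwise we differentiate \eqref{eq:plane} and obtain \eqref{eq:flux}.
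\end{proof}

For stationary solutions the trace condition can be dropped.

\begin{corollary}\label{corollary:stationary}
Let $A=A(x,s)$ satisfy only \eqref{eq:ellip} and \eqref{eq:cont}. Then the conclusions of Theorem \ref{theorem:main} hold for every weak solution of $\ddiv(A(x,u)\nabla u)=0$ in $B_1\subset\R^2$.
\end{corollary}

\begin{proof}
Fix $z\in B_{1/2}$, and set
\[
\Theta(s)=\int_0^s\tr A(z,\sigma)\,d\sigma,\qquad\tilde A(x,\Theta(s))=\frac{A(x,s)}{\tr A(z,s)}.
\]
Then $\Theta$ is bi-Lipschitz, and $\Theta(u)$ is a stationary solution for $\tilde A$. The matrix $\tilde A(z,s)$ has trace $1$ and eigenvalues at most $1-\lambda^2/2$. By \eqref{eq:cont}, $\tilde A$ satisfies \eqref{eq:trace} in a ball of universal radius about $z$, with $G=(1-\lambda^2/4)I$ and $\delta=\lambda^2/8$. Apply Theorem \ref{theorem:main} in that ball. Since $\Theta^{-1}$ preserves flux vectors and maps plane solutions to plane solutions, the result follows by covering.
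\end{proof}

\section{Regularity of the Free Boundary}\label{section:fb}

Throughout this section $A$ and $u$ are as in Theorem \ref{theorem:main}, and we work in the interior of $Q_1$. By scaling, $V$ is continuous there and \eqref{eq:expansion} holds locally. We split the zero set into its nondegenerate and degenerate parts,
\[
\cN(u)=\{u=0,\ V\neq0\},\qquad\cS(u)=\{u=0,\ V=0\}.
\]
The set $\cS(u)$ is closed. By \eqref{eq:expansion} and \eqref{eq:slope}, it consists exactly of the points $Z$ where $u(X)=o(d(X,Z))$.

\begin{theorem}\label{theorem:C1}
Near each point of $\cN(u)$, after a rotation in space, the set $\{u=0\}$ is a graph $\{x_2=f(x_1,t)\}$. The derivative $\p_1f$ is continuous, and $|f(x_1,t)-f(x_1,\tau)|=o(|t-\tau|^{1/2})$ uniformly. If $\omega$ is H\"older, then $f\in C^{1+\beta,(1+\beta)/2}$.
\end{theorem}

For a single jump \eqref{eq:jump}, the flux through the free boundary is the distribution
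\[
\mu=\ddiv(A_+\nabla u^+)-\p_tu^+=\ddiv(A_-\nabla u^-)-\p_tu^-,
\]
where $u^\pm=\max\{\pm u,0\}$. Since $u^+$ is a subsolution, $\mu$ is a nonnegative Radon measure. It is supported in $\{u=0\}$.

\begin{theorem}\label{theorem:null}
If $A$ has the form \eqref{eq:jump}, then $\mu(\cS(u))=0$. Thus the conclusion of Theorem \ref{theorem:C1} holds at $\mu$-almost every point.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:C1}]
Rotate so that $V=me_2$ at the given point, with $m>0$. Nearby we have $V_2\geq m/2$, and hence $\p_2u\geq\lambda m/2$ a.e. In view of \eqref{eq:lip}, the zero set is locally the graph of a function $f$ that is Lipschitz with respect to $d$. Let $X$ and $Z$ lie on this graph and put $r=d(X,Z)$. Then \eqref{eq:slope} and \eqref{eq:expansion} give
\[
\lambda|V(Z)\cdot(x-z)|\leq|P_Z(x)|\leq Cr\omega_*(r).
\]
Therefore
\[
\Big|f(x_1,t)-f(z_1,\tau)+\frac{V_1(Z)}{V_2(Z)}(x_1-z_1)\Big|\leq\frac Cm\,r\,\omega_*(r).
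\]
All the assertions follow from this and the continuity of $V$.
\end{proof}

The next proof is a blowup argument at a density point, of the kind used in \cite{AM,KLS}.

\begin{proof}[Proof of Theorem \ref{theorem:null}]
Write $\cS=\cS(u)$, $D_r(Z)=\{d(\cdot,Z)<r\}$ and $m_Z(r)=\sup_{D_r(Z)}|u|$. The energy estimate gives $\mu(D_r(Z))\leq Cr^2m_Z(2r)$. Since $Q_1$ is covered by $Cr^{-4}$ sets $D_r$, the points where $m_Z(r)=O(r^3)$ form a $\mu$-null set. Moreover, the $5r$-covering lemma and the outer regularity of $\mu$ show that
\begin{equation}\label{eq:density}
\lim_{r\to0}\frac{\mu(D_r(Z)\setminus\cS)}{\mu(D_{5r}(Z))}=0\quad\text{for $\mu$-a.e.\ }Z\in\cS.
\end{equation}

Suppose that $\mu(\cS)>0$. Then there is $Z\in\cS$ at which \eqref{eq:density} holds and $r^{-3}m_Z(r)$ is unbounded as $r\to0$. Fix a small $r_0$, and let $r_j$ maximize $r^{-3}m_Z(r)$ on $[1/j,r_0]$. Then $r_j\to0$, and the functions
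\[
u_j(x,t)=\frac{u(z+r_jx,\tau+r_j^2t)}{m_Z(r_j)}
\]
satisfy $\sup_{D_1}|u_j|=1$ and $\sup_{D_R}|u_j|\leq R^3$ for $1\leq R\leq r_0/r_j$. By Theorem \ref{theorem:main}, along a subsequence, $u_j$ and its flux vector $V_j$ converge locally uniformly in $\R^2\times\R$ to some $u_0$ and $V_0$. The corresponding measures $\mu_j$ converge weakly to the measure $\mu_0$ of $u_0$. The limit $u_0$ is a nontrivial solution for the constant matrices $A_\pm(Z)$. It has polynomial growth and vanishes at the origin.

By uniqueness for the Cauchy problem \cite{Ar}, $u_0(\bar x,\bar t)\neq0$ at some point with $\bar t<0$. Choose a thin closed tube $\{|x-(t/\bar t)\bar x|\leq\eta,\ \bar t\leq t\leq0\}$ with no zero of $u_0$ on its bottom. The tube contains the origin, so it contains a zero $Y$ of $u_0$ with least time coordinate. Before that time, $|u_0|$ is a positive solution of a constant coefficient heat equation in the tube. By the strong maximum principle $Y$ lies on the lateral boundary. By the Hopf lemma, $|u_0|$ grows linearly from $Y$ in the inner spatial normal direction.

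This linear growth has two consequences. First, passing to the limit in \eqref{eq:expansion} shows that $V_0(Y)\neq0$. So $Y$ has a bounded neighborhood $U$ that is disjoint from $\cS(u_j)$ for large $j$. Second, $\mu_0(U)>0$. Otherwise $u_0^+$ and $u_0^-$ would both be smooth in $U$ with a minimum at $Y$, which excludes linear growth.

Choose $R$ with $U\subset D_R$. Then $\liminf_j\mu_j(D_R\setminus\cS(u_j))\geq\mu_0(U)>0$, while $\mu_j(D_{5R})$ stays bounded. This contradicts \eqref{eq:density}.
\end{proof}

\section{Analysis of a Single Jump}\label{section:jump}

We now make \eqref{eq:trace} explicit for \eqref{eq:jump}, and show that the resulting condition on the jump cannot be improved.

\begin{theorem}\label{theorem:sharp}
\leavevmode
\begin{enumerate}[(i)]
\item Let $A$ be given by \eqref{eq:jump} and satisfy \eqref{eq:ellip} and \eqref{eq:cont}. Suppose that, for some $0\leq\theta<1$,
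\begin{equation}\label{eq:det}
\det(A_+-A_-)\leq\theta\min\{\det A_+,\det A_-\}\quad\text{in }Q_1.
\end{equation}
Then \eqref{eq:trace} holds, and Theorems \ref{theorem:main}, \ref{theorem:C1} and \ref{theorem:null} apply.
\item Let $J$ be a symmetric matrix with $\det J>0$, and let $0<\sigma<1$. Then there are constant positive definite matrices with $A_+-A_-=J$, and a weak solution of \eqref{eq:main}, such that $|u(x,0)|$ is comparable to $|x|^\sigma$.
\end{enumerate}
Consequently, all solutions are locally Lipschitz in space, for all constant conductivities with jump $J$, if and only if $\det J\leq0$.
\end{theorem}

\begin{proof}
(i) Conditions \eqref{eq:det} and \eqref{eq:trace} are invariant under linear changes of variables. At a fixed point we may therefore take $A_-=I$ and $A_+=\diag(k_1,k_2)$, where $\lambda^2\leq k_1\leq k_2\leq\lambda^{-2}$.

If $k_1\leq1\leq k_2$, take $G=\diag(1,k_2)$. The two traces in \eqref{eq:trace} are $1+k_1$ and $1+1/k_2$, and both are at least $1+\lambda^2$. If $k_1>1$, take $G=A_+$. Then one trace is $2$, and the other is
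\[
\frac1{k_1}+\frac1{k_2}=1+\frac{1-(k_1-1)(k_2-1)}{k_1k_2}\geq1+(1-\theta)\lambda^4.
\]
The case $k_2<1$ follows by exchanging $A_+$ and $A_-$.

(ii) We use the radial self-similar ansatz of \cite{CS}, and check that in the plane it produces every exponent $\sigma$. For $t<0$, the function $|t|^{\sigma/2}\phi(|x|^2/(4K|t|))$ solves $\p_tu=K\Delta u$ exactly when
\[
y\phi''+(1-y)\phi'+\tfrac\sigma2\phi=0.
\]
This is Kummer's equation. In the notation of \cite[Section 13.2]{DLMF}, consider its solutions
\[
\phi_-(y)=-M(-\tfrac\sigma2,1,y),\qquad\phi_+(y)=U(-\tfrac\sigma2,1,y).
\]

We have $\phi_-(0)=-1$, and all other Taylor coefficients of the entire function $\phi_-$ are positive. So it has exactly one positive zero $y_-$, and $\phi_-'(y_-)>0$.

As $y\to\infty$, we have $\phi_+\sim y^{\sigma/2}$ and $\phi_+'=O(y^{\sigma/2-1})$. As $y\to0$, we have $\phi_+\sim-\log y/\Gamma(-\sigma/2)$, which tends to $-\infty$. So $\phi_+$ has a largest zero $y_+>0$. Zeros of a nontrivial solution are simple, so $\phi_+'(y_+)>0$.

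Put $K=y_-/y_+$, $c=\phi_-'(y_-)/\phi_+'(y_+)$ and $y=|x|^2/(4|t|)$, and define
\[
u(x,t)=\begin{cases}|t|^{\sigma/2}\phi_-(y)&\text{if }y\leq y_-,\\ c\,|t|^{\sigma/2}\phi_+(y/K)&\text{if }y\geq y_-.\end{cases}
\]
Then $\p_tu=\Delta u$ in $\{u<0\}$ and $\p_tu=K\Delta u$ in $\{u>0\}$. By the choice of $c$, the function $Ku^+-u^-$ is $C^1$ across $\{u=0\}$. Also $|\nabla u|\leq Cd(X,0)^{\sigma-1}$. Hence $u$ is a weak solution in $Q_1$ with $A_-=I$ and $A_+=KI$, and
\[
u(x,0)=c\,(4K)^{-\sigma/2}|x|^\sigma.
\]
Since caloric functions are smooth, $K\neq1$. A linear change of variables, combined if necessary with $u\mapsto-u$, turns the jump $(K-1)I$ into $J$.
\end{proof}

We finish with the parabolic counterpart of the $C^{2,1}$ estimate in \cite{CDS}. The passage from $u$ to $v$ follows that paper.

\begin{theorem}\label{theorem:bellman}
Let $A_\pm$ be constant matrices satisfying \eqref{eq:ellip} and \eqref{eq:det}, and let $v$ be a bounded viscosity solution of \eqref{eq:bellman} in $Q_1$. Then for $X,Z\in Q_{1/2}$,
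\[
|D^2v(X)-D^2v(Z)|+|\p_tv(X)-\p_tv(Z)|\leq C\norm v_{L^\infty(Q_1)}d(X,Z),
\]
where $C$ depends only on $\lambda$ and $\theta$.
\end{theorem}

\begin{proof}
Assume $|v|\leq1$. Let $H_\e$ be smooth and convex, with $H_\e(0)=0$, $0\leq H_\e'\leq1$ and $|H_\e(s)-s^+|\leq\e$. Let $v_\e$ solve
\[
\p_tv_\e=L_-v_\e+H_\e\big((L_+-L_-)v_\e\big)\quad\text{in }Q_{7/8},
\]
with $v_\e=v$ on the parabolic boundary. By comparison, $v_\e\to v$ uniformly. By the Evans--Krylov and Schauder theories \cite{L}, $v_\e$ is smooth, and $|D^2v_\e|+|\p_tv_\e|\leq C$ in $Q_{3/4}$. It suffices to prove the estimate for $v_\e$.

The function $u=(L_+-L_-)v_\e$ solves \eqref{eq:main} with $A(s)=A_-+H_\e'(s)(A_+-A_-)$. This is a convex combination of $A_\pm$, so it satisfies \eqref{eq:trace}. For $Z\in Q_{1/2}$, Theorem \ref{theorem:main} gives
\[
|u-P_Z|\leq Cd(\cdot,Z)^{1+\beta}\quad\text{in }Q_{1/8}(Z).
\]
Now $H_\e(P_Z)$ is a Lipschitz function of one spatial variable. Integrating twice, we find $q=q(x)$ with $L_-q=-H_\e(P_Z)$ and $\norm q_{C^{2,1}(B_1)}\leq C$. Then
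\[
|(\p_t-L_-)(v_\e-q)|=|H_\e(u)-H_\e(P_Z)|\leq Cd(\cdot,Z)^{1+\beta}.
\]

By the pointwise Schauder estimate \cite{H}, a bounded function with this property differs by at most $Cd(\cdot,Z)^{3+\beta}$ from a polynomial of parabolic degree three with bounded coefficients. Hence the Taylor polynomial $p_Z$ of $v_\e$ at $Z$, of parabolic degree two, satisfies
\[
|v_\e-p_Z|\leq Cd(\cdot,Z)^3\quad\text{in }Q_{1/8}(Z).
\]
If $r=d(X,Z)\leq1/16$, it follows that $|p_X-p_Z|\leq Cr^3$ on $Q_r(x,\min\{t,\tau\})$. So the coefficients of parabolic degree two of $p_X$ and $p_Z$ differ by at most $Cr$, which is the claim.
\end{proof}

\appendix

\section{A Gaussian Monotonicity Formula}\label{section:apndx}

Let $a:Q_1\to\cM$ be smooth, and let $h$ be a smooth solution of
\begin{equation}\label{eq:adjoint}
\p_th=\p_{ij}(a_{ij}h)\quad\text{in }Q_1.
\end{equation}
Let $H^{-2}(B_1)$ be the dual of $W^{2,2}_0(B_1)$, and let $\Lambda$ be the norm of $h$ in $L^2(-1,0;H^{-2}(B_1))$. The constants below depend only on $\delta$. Of the preceding results we use only Lemma \ref{lemma:coercive}.

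\begin{lemma}\label{lemma:L2}
We have $\norm h_{L^2(Q_{1/2})}\leq C\Lambda$.
\end{lemma}

\begin{proof}
Put $I(r)=\norm h_{L^2(Q_r)}$. Let $1/2\leq r<R\leq3/4$ and $\ell=R-r$. Choose a cutoff function $0\leq\zeta\leq1$ that equals $1$ on $Q_r$ and is supported in $Q_R$, with
\[
|\nabla\zeta|^2+|D^2\zeta|+|\p_t\zeta|\leq C\ell^{-2}.
\]
At each time let $\psi$ solve $\Delta\psi=\zeta h$ in $B_1$ with zero boundary values. Then
\[
\int_{B_1}|\nabla\psi|^2=-\int_{B_1}h\,\zeta\psi\leq C\ell^{-2}\norm h_{H^{-2}(B_1)}\norm{\zeta h}_{L^2(B_1)}.
\]
Integrating in time and using the Poincar\'e inequality,
\begin{equation}\label{eq:psi}
\int_{Q_1}\big(\psi^2+|\nabla\psi|^2\big)\leq C\ell^{-2}\Lambda\,I(R).
\end{equation}

On the other hand, $\frac12\frac d{dt}\int|\nabla\psi|^2=-\int\psi\,\p_t(\zeta h)$. So \eqref{eq:adjoint} gives
\[
\frac12\frac d{dt}\int|\nabla\psi|^2+\int\Delta\psi\;a:D^2\psi=-\int h\big[(\p_t\zeta+a:D^2\zeta)\psi+2a\nabla\zeta\cdot\nabla\psi\big].
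\]
Since $\psi$ vanishes initially, Lemma \ref{lemma:coercive} and \eqref{eq:psi} yield $I(r)^2\leq C\ell^{-3}\Lambda^{1/2}I(R)^{3/2}$. By Young's inequality,
\[
I(r)\leq\tfrac12I(R)+C(R-r)^{-6}\Lambda.
\]
As $I(3/4)$ is finite, the standard iteration lemma \cite[Lemma 6.1]{Gi} removes the first term on the right.
\end{proof}

\begin{proposition}\label{proposition:monot}
For $0<r\leq1/2$ we have $\norm h_r\leq Cr^{\delta-1}\Lambda$.
\end{proposition}

\begin{proof}
Since $a$ and $h$ are smooth, Kato's inequality gives $\p_t|h|\leq\p_{ij}(a_{ij}|h|)$ in the sense of distributions. Thus, for smooth $\phi\geq0$ with compact support in space,
\begin{equation}\label{eq:kato}
\frac d{dt}\int|h|\phi\leq\int|h|\,(\p_t\phi+a:D^2\phi).
\end{equation}

Fix $-1/16<t_0\leq0$ and $0<R\leq1/4$. For $t\leq t_0$ let
\[
\Phi(x,t)=s^{-\frac{1+\delta}2}e^{-|x|^2/(4s)},\qquad s=t_0+R^2-t.
\]
The two inequalities that define $\cM$ give
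\[
\p_t\Phi+a:D^2\Phi=\Big(\frac{1+\delta-\tr a}{2s}-\frac{(I-a)x\cdot x}{4s^2}\Big)\Phi\leq0.
\]
So $\int|h|\Phi$ is nonincreasing in time, up to the error caused by a cutoff.

To estimate that error, let $\zeta\geq0$ equal $1$ on $Q_{3/8}$ and be supported in $Q_{1/2}$. Outside $Q_{3/8}$ we have $|x|\geq3/8$ or $s\geq5/64$, so $\Phi$ and $\nabla\Phi$ are bounded there by $C$. Take $\phi=\zeta\Phi$ in \eqref{eq:kato} and integrate up to time $t_0$. With Lemma \ref{lemma:L2} we obtain
\begin{equation}\label{eq:morrey}
R^{-1-\delta}\int_{B_R}|h(x,t_0)|\,dx\leq C\int_{Q_{1/2}}|h|\leq C\Lambda.
\end{equation}

Finally, $L^1(B_1)$ embeds in $H^{-2}(B_1)$. For $r\leq1/8$ we apply Lemma \ref{lemma:L2} to $h(2rx,4r^2t)$ and use \eqref{eq:morrey} with $R=2r$. This gives
\[
\norm h_r\leq C\sup_{-4r^2<t\leq0}r^{-2}\int_{B_{2r}}|h(x,t)|\,dx\leq Cr^{\delta-1}\Lambda.
\]
For $r>1/8$ the claim is contained in Lemma \ref{lemma:L2}.
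\end{proof}

\begin{thebibliography}{KLS2}

\bibitem[AM]{AM} J. Andersson and H. Mikayelyan, \emph{The zero level set for a certain weak solution, with applications to the Bellman equations}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2297--2316.

\bibitem[An]{An} B. Andrews, \emph{Fully nonlinear parabolic equations in two space variables}, arXiv:math/0402235.

\bibitem[Ar]{Ar} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.

\bibitem[BE]{BE} H. Brezis and L. C. Evans, \emph{A variational inequality approach to the Bellman--Dirichlet equation for two elliptic operators}, Arch. Rational Mech. Anal. \textbf{71} (1979), 1--13.

\bibitem[CDS]{CDS} L. Caffarelli, D. De Silva and O. Savin, \emph{Two-phase anisotropic free boundary problems and applications to the Bellman equation in 2D}, Arch. Ration. Mech. Anal. \textbf{228} (2018), 477--493.

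\bibitem[CS]{CS} L. Caffarelli and U. Stefanelli, \emph{A counterexample to $C^{2,1}$ regularity for parabolic fully nonlinear equations}, Comm. Partial Differential Equations \textbf{33} (2008), 1216--1234.

\bibitem[FR]{FR} X. Fern\'andez-Real, \emph{Bellman equations with sub-Lipschitz Hessians}, arXiv:2607.11618.

\bibitem[Gi]{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem[Gr]{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem[H]{H} Q. Han, \emph{On the Schauder estimates of solutions to parabolic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{27} (1998), 1--26.

\bibitem[K]{K} S. Kim, \emph{Nodal sets for broken quasilinear partial differential equations with Dini coefficients}, arXiv:2006.13366.

\bibitem[KLS]{KLS} S. Kim, K.-A. Lee and H. Shahgholian, \emph{An elliptic free boundary arising from the jump of conductivity}, Nonlinear Anal. \textbf{161} (2017), 1--29.

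\bibitem[KLS2]{KLS2} S. Kim, K.-A. Lee and H. Shahgholian, \emph{Nodal sets for ``broken'' quasilinear PDEs}, Indiana Univ. Math. J. \textbf{68} (2019), 1113--1148.

\bibitem[KS]{KS} D. Kriventsov and M. Soria-Carro, \emph{A parabolic free transmission problem: flat free boundaries are smooth}, arXiv:2402.16805.

\bibitem[LSU]{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem[L]{L} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem[M]{M} C. B. Morrey, \emph{On the solutions of quasi-linear elliptic partial differential equations}, Trans. Amer. Math. Soc. \textbf{43} (1938), 126--166.

\bibitem[O]{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\end{thebibliography}

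\end{document}
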